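\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sEnd}{\mathscr{E}\mathrm{nd}}
\newcommand{\sExt}{\mathscr{E}\mathrm{xt}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
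\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Imag}{Im}

\title{$G_2$--instantons over twisted connected sums:\\ existence for arbitrary matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct irreducible unobstructed $G_2$--instantons on $\mathrm{SO}(3)$--bundles over twisted connected sums, with no condition on the matching. One building block may come from any of $95$ of the $105$ families of Fano $3$--folds, or from a large class of weak Fano $3$--folds; its pencil has to lie in a certain non-empty open set. The other block is nearly arbitrary. In particular, we obtain such instantons over $2$--connected twisted connected sums.
\end{abstract}

\section{Introduction}

Donaldson and Thomas \cite{DT98} proposed to study $G_2$--manifolds by counting instantons. This note is about the existence of the objects which such a count would register with multiplicity $\pm1$. We first fix the terminology.

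\begin{definition}
Let $(Y,\phi)$ be a compact $G_2$--manifold and set $\psi:=*\phi$. A \textbf{$G_2$--instanton} is a connection $A$ over $Y$ with $F_A\wedge\psi=0$. It is \textbf{irreducible} if the adjoint bundle has no non-zero parallel section. It is \textbf{unobstructed} if every adjoint-valued $1$--form $a$ with $\psi\wedge\mathrm d_Aa=0$ is $\mathrm d_A$--exact.
\end{definition}

\begin{definition}
A \textbf{building block} is a smooth projective $3$--fold $Z$ with primitive anticanonical class and a morphism $f\colon Z\to\PP^1$ whose fibre $\Sigma:=f^{-1}(\infty)$ is a smooth anticanonical $K3$ surface. A \textbf{framing} is a hyperk\"ahler structure $(\omega_I,\omega_J,\omega_K)$ on $\Sigma$ for which $\Omega:=\omega_J+i\omega_K$ is holomorphic, together with a K\"ahler class on $Z$ restricting to $[\omega_I]$. A \textbf{matching} of two framed blocks is a diffeomorphism $\fr\colon\Sigma_+\to\Sigma_-$ with
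\begin{equation}\label{Eq_Rotation}
\fr^*(\omega_{I,-},\omega_{J,-},\omega_{K,-})=(\omega_{J,+},\omega_{I,+},-\omega_{K,+}).
\end{equation}
\end{definition}

A matching determines a compact $7$--manifold $Y$, the \textbf{twisted connected sum}, with torsion-free $G_2$--structures $\phi_T$ for $T\gg1$ \cite{Kov03,KL11,CHNP15}. Most known building blocks arise as follows.

\begin{definition}
A \textbf{weak Fano pair} $(W,\Sigma)$ consists of a smooth projective $3$--fold $W$ with $D:=-K_W$ nef and big, and a smooth $K3$ surface $\Sigma\in|D|$. Write $D^3=2g-2$, and denote by $B$ the set of smooth curves in the $g$--dimensional linear system of $D|_\Sigma$. Each $C\in B$ has genus $g$ and is the base locus of an anticanonical pencil containing $\Sigma$. The blow-up $Z_C$ of $W$ along $C$ is a building block, said to be of \textbf{weak Fano type}.
\end{definition}

Framings and matchings of weak Fano pairs are defined as above, with $W$ in place of $Z$. Since $Z_C\subset W\times\PP^1$, a framing of $(W,\Sigma)$ frames every $Z_C$. The curve $C$ can therefore be chosen after the matching.

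S\'a Earp and Walpuski reduced the construction of instantons to a problem about holomorphic bundles.

\begin{theorem}[\cite{SW15}]\label{Thm_Gluing}
Let $\sE_\pm$ be holomorphic bundles of rank $n$ over a matched pair of framed building blocks $Z_\pm$. Suppose that:
\begin{itemize}
\item $\sE_\pm|_{\Sigma_\pm}$ are $\mu$--stable, and a lift of $\fr$ identifies their anti-self-dual (ASD) connections;
\item $H^1(Z_\pm,\sEnd_0(\sE_\pm)(-\Sigma_\pm))=0$;
\item the images of $H^1(Z_\pm,\sEnd_0(\sE_\pm))$ in the space of infinitesimal deformations of the common ASD connection intersect trivially.
\end{itemize}
Then for $T\gg1$ there is an irreducible unobstructed $G_2$--instanton on a $\PP\mathrm U(n)$--bundle over $(Y,\phi_T)$.
\end{theorem}

We know of two applications of this theorem. Walpuski \cite{Wal16} found suitable bundles for one matching of two Fano $3$--folds of Picard number two; their restrictions to $\Sigma_\pm$ are rigid. Menet, Nordstr\"om and S\'a Earp \cite{MNS21} treated a second matching, using bundles on $\Sigma_\pm$ with two moduli. Both examples rest on the arithmetic of a non-zero class in $N_+\cap\fr^*N_-$, where $N_\pm$ is the image of $H^2(Z_\pm)$ in $H^2(\Sigma_\pm)$. As pointed out in \cite{Wal16}, this lattice vanishes for the examples in \cite{Kov03,KL11} and for the bulk of those in \cite{CHNP15}.

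Our result imposes no condition on the matching.

\begin{definition}
A building block is \textbf{non-isotrivial} if the period of the smooth fibres of $f$ is not locally constant. It is \textbf{admissible} if it is non-isotrivial and of weak Fano type, or if it contains a smooth rational curve with trivial normal bundle.
\end{definition}

This is a mild condition. For general $C$, the block $Z_C$ is admissible if $W$ is Fano, or if $|D|$ defines a birational morphism; see Section~\ref{Sec_Periods}. The blocks of Kovalev and Lee \cite{KL11} are resolutions of $(K3\times\PP^1)/\mathbf Z_2$, and the curves $\{x\}\times\PP^1$ show that they are admissible too.

\begin{theorem}\label{Thm_Main}
Let $(W,\Sigma)$ be a framed weak Fano pair such that $-K_W|_\Sigma$ is very ample and $-K_W^3\geq10$. Let $Z_-$ be an admissible framed building block, and let $\fr\colon\Sigma\to\Sigma_-$ be any matching. Then there is a non-empty set $U\subset B$, open in the classical topology, with the following property. For every $C\in U$ and $T\gg1$, the twisted connected sum $(Y,\phi_T)$ of $Z_C$ and $Z_-$ carries an irreducible unobstructed $G_2$--instanton on an $\mathrm{SO}(3)$--bundle.
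\end{theorem}

Nine of the $105$ families of Fano $3$--folds have $-K^3\leq8$. In all other families $-K$ is very ample, except for the product of $\PP^1$ with a del Pezzo surface of degree two \cite[Theorems 2.1.16 and 2.4.5, Chapter 12]{IP99}.

\begin{cor}\label{Cor_Fano}
Let $W_\pm$ be Fano $3$--folds with base-point free anticanonical systems, at least one of which lies outside these ten families. Every matching of framed pairs $(W_\pm,\Sigma_\pm)$ gives rise, for suitable pencils, to twisted connected sums carrying an irreducible unobstructed $G_2$--instanton on an $\mathrm{SO}(3)$--bundle.
\end{cor}

\begin{remark}
The corollary covers the matchings used in \cite{Wal16} and \cite{MNS21}. It also covers primitive perpendicular matchings, which exist between members of the two families whenever the Picard numbers add up to at most $11$ \cite[Sections 6 and 7]{CHNP15}. For these, $N_+\cap\fr^*N_-=0$ and $Y$ is $2$--connected; the simplest case is $W_+=W_-=\PP^3$. As far as we know, no irreducible unobstructed $G_2$--instanton over such a manifold was known before.
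\end{remark}

\begin{remark}
One would like to have such an instanton over \emph{every} twisted connected sum. Theorem~\ref{Thm_Main} falls short of this in two ways. It requires one block to be of weak Fano type and sufficiently positive, and the other to be admissible. Moreover, we do not show that $U$ is dense.
\end{remark}

The proof takes place in the $10$--dimensional moduli space $M$ of stable sheaves on $\Sigma$ of rank $2$ with $c_1=0$ and $c_2=4$. Sections~\ref{Sec_Fibres} and~\ref{Sec_Bundles} show that every admissible block yields a Lagrangian in this space. In Section~\ref{Sec_Moving} we prove that the Lagrangians of the blocks $Z_C$ sweep out a dense open subset of $M$ as $C$ varies, so some of them meet the Lagrangian of $Z_-$. In Section~\ref{Sec_Transverse} we show that if no such intersection were transverse, then the Jacobian of a very general $C$ would not be simple.

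The idea of building bundles from exceptional fibres of $Z_C\to W$, and then moving $C$, comes from \cite{MNS21}. The smoothing in Section~\ref{Sec_Bundles} is modelled on that of instanton sheaves on $\PP^3$; see \cite{JMT15}. Lagrangians in O'Grady's $10$--dimensional spaces arising from particular Fano $3$--folds appear in \cite{Bea19}.

\section{The fibres of a building block}\label{Sec_Fibres}

In this section we find a fibre of $f$ with an elliptic fibration that does not extend to the neighbouring fibres.

\subsection{Variation of periods}\label{Sec_Periods}

\begin{prop}\label{Prop_Periods}
Let $(W,\Sigma)$ be a weak Fano pair. Then $Z_C$ is non-isotrivial for general $C\in B$ in each of the following cases:
\begin{enumerate}
\item $|D|$ defines a birational morphism;
\item there is an anticanonical pencil with smooth base locus whose members have at worst rational double points.
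\end{enumerate}
\end{prop}

\begin{proof}
It suffices to show that the period map on the smooth members of $|D|$ is not locally constant. It is then non-constant on a general line through $\Sigma$.

(1) A rational curve through a very general point of $W$ is free, so it has degree at least two. Hence the anticanonical image of $W$ is not covered by lines. By biduality, a general tangent hyperplane section has an ordinary double point. Join the corresponding member of $|D|$ to a smooth member missing this point, and let $\Omega_b$ be the residue $2$--forms on this pencil. As $b\to0$, the period of $\Omega_b$ over the vanishing cycle is asymptotic to a non-zero multiple of $\sqrt b$, while $\int\Omega_b\wedge\bar\Omega_b$ is bounded below. So the period point moves.

(2) We have $K_{Z/\PP^1}=f^*\sO(1)$, so the fibrewise $L^2$--norm of $2$--forms is a metric on $\sO(1)$. It is continuous, by simultaneous resolution after base change. If the period were constant, this metric would be flat away from a finite set, and $\sO(1)$ would have degree zero.
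\end{proof}

Case (2) applies to the general pencil of a block of Fano type; see \cite[Proposition 2.14]{Kov09} and \cite[Section 2.1]{Wal16}. Thus Corollary~\ref{Cor_Fano} follows from Theorem~\ref{Thm_Main}.

\subsection{Obstructed elliptic fibres}

Let $S$ be a smooth fibre of $f$ with Kodaira--Spencer class $\kappa\in H^1(S,T_S)$. We call $x\in\Pic(S)$ \textbf{obstructed} if $\kappa\cdot x\neq0$ in $H^2(S,\sO_S)$.

\begin{definition}
An \textbf{obstructed elliptic fibre} is a smooth fibre $S\neq\Sigma$ together with an elliptic fibration $h\colon S\to\PP^1$, not necessarily with a section, such that $L:=h^*\sO(1)$ is obstructed.
\end{definition}

\begin{prop}\label{Prop_Elliptic}
Let $Z$ be a non-isotrivial building block, and let $H\in\Pic(Z)$ be ample on $\Sigma$. Then $Z$ has obstructed elliptic fibres $S$ with $H|_S$ ample and $L\cdot H$ arbitrarily large.
\end{prop}

The proof combines Green's density argument (see \cite[Section 5.3.4]{Voi03}) with the following theorem.

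\begin{theorem}[{Nikulin \cite[Theorem 6]{Nik14}}]\label{Thm_Nikulin}
There is a finite set of lattices with the following property. Let $S$ be a projective $K3$ surface such that $\Pic(S)$ has rank at least three and is not in this set. Then every non-zero element of $\Pic(S)$ has infinite orbit under the group of isometries preserving the nef cone.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{Prop_Elliptic}]
We only consider smooth fibres $\Sigma_b\neq\Sigma$ on which $H$ is ample; this excludes finitely many $b$. Classes $x\in\Pic(\Sigma_b)$ with $x^2$ and $x\cdot H$ bounded are parametrised by a scheme of finite type, and the obstructed ones are isolated points of it. Therefore:
\begin{itemize}
\item[$(*)$] for each $m$, only finitely many fibres carry an obstructed class $x$ with $|x^2|\leq m$ and $|x\cdot H|\leq m$.
\end{itemize}

Locally, mark the fibres and denote by $\Omega_b$ the class of a holomorphic $2$--form. A class $x\in\Pic(\Sigma_b)$ is obstructed if and only if $x\cdot\Omega_b'\neq0$. Let $b_0$ be a point at which the period map has non-zero derivative. Since $H^{1,1}(\Sigma_{b_0},\mathbf R)$ is spanned by null vectors, it contains a null vector $x_0$ with $x_0\cdot\Omega'_{b_0}\neq0$. The function $x_0\cdot\Omega_b$ has a simple zero at $b_0$. Rational null vectors are dense in the real null cone of the $K3$ lattice, and for such a vector $x$ near $x_0$ the function $x\cdot\Omega_b$ has a simple zero near $b_0$. Varying $b_0$, we obtain infinitely many fibres with an obstructed isotropic class.

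Only finitely many of these have their Picard lattice in Nikulin's set. Indeed, the vectors of square $H^2>0$ in a given lattice fall into finitely many orbits under its isometry group. So such a Picard lattice has a basis whose squares and $H$--degrees are bounded independently of $b$. One basis vector is obstructed, and $(*)$ applies.

Let $S$ be one of the remaining fibres. Having an isotropic class, $S$ has an elliptic fibration. If $\Pic(S)$ has rank two, then it is rationally spanned by the fibre class and $H$. Since $H$ is not obstructed, the fibre class is. If the rank is at least three, then $S$ has more than one elliptic fibration by Theorem~\ref{Thm_Nikulin}. The orthogonal complement of all fibre classes is thus negative definite. It is invariant under the group in Theorem~\ref{Thm_Nikulin}, and hence zero. Again some fibre class is obstructed.

We have found infinitely many obstructed elliptic fibres, and $L\cdot H$ is unbounded by $(*)$.
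\end{proof}

\section{Bundles on the building blocks}\label{Sec_Bundles}

Every building block satisfies $H^i(\sO_Z)=0$ for $i>0$. This follows from Serre duality, $f_*\sO_Z=\sO$ and $R^1f_*\sO_Z=0$; the last sheaf vanishes because it is torsion-free \cite{Kol86}. Serre duality also gives
\begin{equation}\label{Eq_Duality}
H^1(Z,\sEnd_0(\sE)(-\Sigma))\cong H^2(Z,\sEnd(\sE))^*.
\end{equation}
The next observation is due to Tyurin; see \cite[Section 1]{SW15} and \cite{Bea19}.

\begin{prop}\label{Prop_Tyurin}
Let $\sE$ be a bundle on a building block with $H^2(\sEnd(\sE))=0$ and $\sE|_\Sigma$ simple. Then the deformation space of $\sE$ is smooth. The restriction map $H^1(Z,\sEnd(\sE))\to H^1(\Sigma,\sEnd(\sE|_\Sigma))$ is injective, and its image is Lagrangian for Mukai's symplectic form.
\end{prop}

The aim of this section is the following.

\begin{prop}\label{Prop_Bundles}
Every admissible framed building block carries a rank $2$ bundle $\sE$ with $H^2(\sEnd(\sE))=0$ such that $\sE|_\Sigma$ is $\mu$--stable with $c_1=0$ and $c_2=4$.
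\end{prop}

For $Z=Z_C$ we obtain $\sE$ by smoothing a singular sheaf. Let $(S,h)$ be an obstructed elliptic fibre. The two sections of $L$ define a rank $2$ bundle $\sK$ on $Z$:
\begin{equation}\label{Eq_K}
0\to\sK\to\sO_Z^{\oplus2}\to L\to0.
\end{equation}
The curve $C$ lies on both $S$ and $\Sigma$, and $L\cdot C>0$ by the Hodge index theorem. Choose $c_1,\dots,c_4\in C$ with distinct images under $h$, and let $u_j\colon\CC^2\to\CC$ represent $h(c_j)$.

The exceptional fibre $\ell_j$ over $c_j$ is a section of $f$ with normal bundle $\sO\oplus\sO(-1)$. By \eqref{Eq_K}, $\sK|_{\ell_j}\cong\sO\oplus\sO(-1)$, and $u_j$ induces the projection to $\sQ_j:=\sO_{\ell_j}(-1)$. Set $\sQ:=\bigoplus_j\sQ_j$ and define $\sE_0$ by
\begin{equation}\label{Eq_E0}
0\to\sE_0\to\sK\to\sQ\to0.
\end{equation}
Its restriction to $\Sigma$ is
\begin{equation}\label{Eq_Restriction}
\sE_0|_\Sigma=\ker\Bigl((u_j)\colon\sO_\Sigma^{\oplus2}\to\bigoplus_{j=1}^4\sO_{c_j}\Bigr).
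\end{equation}

\begin{prop}\label{Prop_Smoothing}
The sheaf $\sE_0$ is simple and $\Ext^2(\sE_0,\sE_0)=0$. It has a deformation $\sE_t$ which is locally free for small $t\neq0$.
\end{prop}

\begin{proof}
We begin with $\sK$. Since $H^*(S,L)=\CC^2$ is concentrated in degree zero, $H^*(\sK)=0$. By Serre duality, $\Ext^i_Z(L,\sO_Z)=0$ for $i\leq2$. Hence \eqref{Eq_K} gives
\[
H^i(\sEnd(\sK))\cong\Ext_Z^{i+1}(L,\sK)\cong\Ext^i_Z(L,L)\quad\text{for } i=0,1.
\]
The group $\Ext^1_Z(L,L)$ is the kernel of the map $H^0(N_{S/Z})\to H^2(\sO_S)$ given by $\kappa\cdot L$, so it vanishes. Thus $\sK$ is simple and $H^1(\sEnd(\sK))=0$. As $\sK$ is the double dual of $\sE_0$, the latter is simple too. Restricting to $\Sigma$, where $\sK$ is trivial, we find
\[
H^1(\sEnd(\sK)(-\Sigma))\cong\mathfrak{gl}_2/\CC.
\]

The splitting types along $\ell_j$ give $\Ext^2(\sQ,\sQ)=0$ and
\[
\Ext^i(\sK,\sQ_j)\cong H^i(\PP^1,\sO\oplus\sO(-1))\cong\Ext^{i+2}(\sQ_j,\sK).
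\]
Consider the map
\[
\beta\colon\CC^4=\Ext^2(\sQ,\sK)\to H^2(\sEnd(\sK))
\]
induced by \eqref{Eq_E0}. Its Serre dual is
\[
\mathfrak{gl}_2/\CC\to\Ext^1(\sK,\sQ(-\Sigma))=\frac{\Hom(\sK|_\Sigma,\sQ|_\Sigma)}{\Hom(\sK,\sQ)},\qquad
\xi\mapsto(u_j\circ\xi\bmod u_j)_j.
\]
An endomorphism of $\CC^2$ with three distinct eigenlines is scalar. So any three components of this dual map form an isomorphism. Consequently $\beta$ is surjective, and $\ker\beta$ is spanned by a vector whose four components are all non-zero.

Applying $\Hom(-,\sK)$ and $\Hom(-,\sQ)$ to \eqref{Eq_E0} now yields
\[
\Ext^1(\sE_0,\sK)=\ker\beta,\qquad\Ext^2(\sE_0,\sK)=0,\qquad\Ext^1(\sE_0,\sQ)=0.
\]
Applying $\Hom(\sE_0,-)$, we conclude that $\Ext^2(\sE_0,\sE_0)=0$ and that $\Ext^1(\sE_0,\sE_0)\to\ker\beta$ is surjective.

Let $\sE_t$ be a deformation whose tangent vector has non-zero image in $\ker\beta$. Along each $\ell_j$ this image is a non-zero section of $\sExt^1(\sE_0,\sK)\cong\sO\oplus\sO(-1)$, and so it vanishes nowhere. Near a point of $\ell_j=\{x=y=0\}$, the sheaf $\sE_0\cong\sI_{\ell_j}\oplus\sO$ is the cokernel of $(x,y,0)\colon\sO\to\sO^{\oplus3}$. Thus $\sE_t$ is the cokernel of
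\[
(x,y,0)+t(a_1,a_2,a_3)+O(t^2).
\]
Under the local identification $\sExt^1(\sE_0,\sK)\cong\sK|_{\ell_j}$, the section above is $a_3$ times the generator of the summand $\sO$. Hence $a_3$ is a unit. By compactness, $\sE_t$ is locally free for small $t\neq0$.
\end{proof}

Stability will follow from this simple criterion.

\begin{prop}\label{Prop_Stability}
Fix a K\"ahler class on $\Sigma$. Let $E_t$ be a flat family of sheaves on $\Sigma$ over a disc such that $E_0$ is an extension of ideal sheaves. Suppose that for $t\neq0$ the sheaf $E_t$ is a rank $2$ bundle with trivial determinant and $H^0(E_t)=0$. Then $E_t$ is $\mu$--stable for small $t\neq0$.
\end{prop}

\begin{proof}
Choose $H$ such that $E_t(H)$ is globally generated for all small $t$. Suppose that a line bundle $F$ of non-negative degree maps non-trivially to $E_t\cong E_t^*$. Then $E_t$ maps non-trivially to $F^{-1}$, so $H-F$ is effective, of degree at most $\deg H$. This leaves finitely many possibilities for $F$. If one of them occurs for a sequence $t\to0$, then $\Hom(F,E_0)\neq0$ by semicontinuity. So $F^{-1}$ has a section and $F$ is trivial, contradicting $H^0(E_t)=0$.
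\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Bundles}]
If $Z$ is non-isotrivial and of weak Fano type, use Propositions~\ref{Prop_Elliptic} and~\ref{Prop_Smoothing} and take $\sE=\sE_t$. The sheaf \eqref{Eq_Restriction} has no sections. So the claim follows from semicontinuity and Proposition~\ref{Prop_Stability}.

Suppose instead that $Z$ contains a smooth rational curve with trivial normal bundle. Let $\Gamma$ be the union of two disjoint deformations of it, so that $\Sigma\cdot\Gamma=4$. A class in $\Ext^1(\sI_\Gamma,\sO_Z)=H^0(\det N_{\Gamma/Z})=\CC^2$ with both components non-zero defines, by Serre's construction, a bundle
\[
0\to\sO_Z\xrightarrow{\sigma}\sF\to\sI_\Gamma\to0
\]
with $\sF|_\Gamma$ trivial. We have $H^2(\sF)=0$ and $H^1(\sF)=H^0(\sO_\Gamma)/\CC\neq0$. Evaluation on $\sigma$ gives an exact sequence
\[
0\to\sF\to\sEnd(\sF)\to\sF\otimes\sI_\Gamma\to0.
\]
Since $H^1(\sF|_\Gamma)=0$, it follows that $H^2(\sEnd(\sF))=0$ and that some $\eta\in H^1(\sEnd(\sF))$ has $\eta\cdot\sigma\neq0$ in $H^1(\sF)$. This class remains non-zero on $\Sigma$, because $H^0(\sO_\Gamma)/\CC$ injects into $H^0(\sO_{\Gamma\cap\Sigma})/\CC$.

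Let $\sF_t$ be a deformation tangent to $\eta$. The section $\sigma|_\Sigma$ spans $H^0(\sF|_\Sigma)$ and does not extend to first order. Hence $H^0(\sF_t|_\Sigma)=0$ for small $t\neq0$, and we can take $\sE=\sF_t$ by Proposition~\ref{Prop_Stability}.
\end{proof}

\section{Moving the base locus}\label{Sec_Moving}

From now on $(W,\Sigma)$ is as in Theorem~\ref{Thm_Main}: $D|_\Sigma$ is very ample and $g\geq6$. Since $H^0(W,D)\to H^0(\Sigma,D)$ is surjective, $|D|$ defines a morphism which is an embedding near $\Sigma$. In particular, it is birational.

For an ample class $H$ on $\Sigma$, denote by $M$ the moduli space of Gieseker stable sheaves of rank $2$ with $c_1=0$ and $c_2=4$.

\begin{theorem}[Mukai \cite{Muk84}; O'Grady \cite{OG99}; Kaledin, Lehn and Sorger \cite{KLS06}]\label{Thm_Moduli}
$M$ is smooth of dimension $10$ and carries a holomorphic symplectic form $\tau$. If $H$ avoids a certain locally finite union of hyperplanes in the ample cone, then $M$ is irreducible.
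\end{theorem}

We fix such an $H$.

\begin{prop}\label{Prop_Dominant}
There are a smooth irreducible variety $R$, a smooth morphism $p\colon R\to B$ of relative dimension $5$, and an algebraic family of rank $2$ bundles $\sE_r$ on $Z_{p(r)}$, $r\in R$, such that:
\begin{itemize}
\item $H^2(\sEnd(\sE_r))=0$, and the Kodaira--Spencer map identifies $\ker\mathrm d_rp$ with $H^1(\sEnd(\sE_r))$;
\item $\rho(r):=[\sE_r|_\Sigma]$ defines a submersion $\rho\colon R\to M$.
\end{itemize}
\end{prop}

The sheaf \eqref{Eq_Restriction} depends on the four points $c_j$ and on the cross-ratio of the $h(c_j)$. The main task is to show that these nine parameters vary independently as $C$ moves.

By Propositions~\ref{Prop_Periods} and~\ref{Prop_Elliptic}, some $Z_C$ has an obstructed elliptic fibre $(S,h)$ with $D|_S$ ample and $L\cdot D>2g-2$. Regard $S$ as a member of $|D|$. The tangent space to $|D|$ at $S$ is $H^0(S,D)$, and the equation $s_\Sigma$ of $\Sigma$ points along the pencil.

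The nearby surfaces to which $L$ extends form a smooth analytic hypersurface $\mathcal H\subset|D|$. Its tangent space $V'\subset H^0(S,D)$ is a complement of $\CC s_\Sigma$. Hence $V'\cong H^0(C,K_C)$, and $S'\mapsto S'\cap\Sigma$ is a local isomorphism $\mathcal H\to B$. Since $H^1(L)=0$, the fibration $h$ deforms along $\mathcal H$.

Suppose that $c_1,c_2\in C$ lie on the same fibre of $h$. If $s\in V'$ vanishes at both points, then they remain on the deformed surface to first order. Denote by $\delta(s)$ the derivative of $h(c_1)-h(c_2)$ in the direction $s$.

\begin{prop}\label{Prop_TwoPoints}
There are distinct points $c_1,c_2\in C$ on a fibre of $h$ for which $\delta\neq0$.
\end{prop}

\begin{proof}
The base locus of the hyperplane $V'$ is finite, because $D|_S$ is ample and base-point free. Let $\Gamma$ be a smooth fibre of $h$ which avoids this locus and is transverse to $C$. Since $(D-L)\cdot D<0$ on $S$, the restriction map $H^0(S,D)\to H^0(\Gamma,D)$ is injective.

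The normal bundle $\sN$ of $\Gamma$ in $W$ is an extension
\begin{equation}\label{Eq_Normal}
0\to\sO_\Gamma\xrightarrow{e}\sN\to D|_\Gamma\to0.
\end{equation}
This does not split. Otherwise $s_\Sigma|_\Gamma$ would lift to $\sN$, and $\Gamma$, hence $L$, would deform to first order along the pencil.

Let $V\subset H^0(\sN)$ be the space of normal fields obtained by moving $S$ in $\mathcal H$ and $\Gamma$ among the fibres of $h$. It contains $e$, and $V/\CC e=V'$. It suffices to find $c_1,c_2\in\Gamma\cap C$ such that
\begin{equation}\label{Eq_Evaluation}
V\to\sN_{c_1}\oplus\sN_{c_2}
\end{equation}
is surjective. Indeed, a field with values $(0,e)$ keeps $c_1$ on $\Gamma$, and it keeps $c_2$ on $S$ but not on $\Gamma$. Its image $s\in V'$ therefore has $\delta(s)\neq0$.

For $x\in\Gamma\cap C$ the evaluation $V\to\sN_x$ is surjective; let $A_x\subset V^*$ be the plane which is the image of its dual. The functionals in $A_x$ which annihilate $e$ are the multiples of the evaluation $\ev_x\in V'^*$. The $\ev_x$ span $V'^*$: a section of $D|_\Gamma$ vanishing on $\Gamma\cap C$ is a multiple of $s_\Sigma$, and $s_\Sigma\notin V'$.

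Suppose that \eqref{Eq_Evaluation} is never surjective. Then the projective lines $\PP(A_x)$ meet pairwise, so they are coplanar or concurrent. Since the $\ev_x$ span a space of dimension $g>3$, they are concurrent. Let $w\neq0$ lie in all $A_x$. We have $w(e)\neq0$, since the $\ev_x$ are not all proportional. So $K:=\ker w$ maps isomorphically to $V'$, and its image in each $\sN_x$ is a line.

For $v_1,v_2\in K$, the section $v_1\wedge v_2$ of $\det\sN=D|_\Gamma$ thus vanishes on $\Gamma\cap C$. It equals $\theta(v_1,v_2)s_\Sigma$ for a skew form $\theta$ on $K$. Because $\sN$ has rank two,
\[
\theta(v_1,v_2)v_3+\theta(v_2,v_3)v_1+\theta(v_3,v_1)v_2=0.
\]
Taking $v_1,v_2,v_3$ linearly independent gives $\theta=0$. Hence $K$ generates a subsheaf of $\sN$ of rank one. This subsheaf maps onto $D|_\Gamma$, because $V'$ has no base point on $\Gamma$. So it splits \eqref{Eq_Normal}, a contradiction.
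\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Dominant}]
Let $\mathcal P$ be the manifold of tuples $(S',c_1,\dots,c_4)$, where $S'\in\mathcal H$ and the $c_j\in S'\cap\Sigma$ are distinct points at which $h$ takes at least three values. Let $\chi\colon\mathcal P\to\Sigma^4\times\PP^1$ record the points and the cross-ratio of the $h(c_j)$.

Take $c_1,c_2$ as in Proposition~\ref{Prop_TwoPoints}. The sections in $V'$ vanishing at both form a space of dimension $g-2\geq3$. For general $c_3,c_4\in C$, the functionals $\delta$, $\ev_{c_3}$ and $\ev_{c_4}$ on this space are linearly independent. In particular the four points impose independent conditions on $V'$, so $\mathcal P\to\Sigma^4$ is a submersion at this tuple. The kernel of its derivative consists of those $s\in V'$ which vanish at all four points. On this kernel, the derivative of the cross-ratio is a non-zero multiple of $\delta$, which does not vanish there.

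Thus $\chi$ is a submersion at this tuple, and hence at a nearby tuple with four distinct values $h(c_j)$. We take the latter as base point and consider the corresponding sheaf $\sE_0$.

The restriction \eqref{Eq_Restriction} is Gieseker stable. Indeed, it is $\mu$--semistable with Euler characteristic zero. A subsheaf of rank one and degree zero lies in $\sO_\Sigma\otimes l$ for a line $l\subset\CC^2$. At most one $u_j$ vanishes on $l$, so this subsheaf has Euler characteristic at most $2-3<0$.

The simple sheaves on the blocks $Z_C$ form an algebraic space over $B$ \cite[Theorem 7.4]{AK80}. By Proposition~\ref{Prop_Smoothing}, it is smooth over $B$ at $\sE_0$. Let $\bar R$ be a smooth connected \'etale neighbourhood of $\sE_0$ carrying a universal sheaf. After shrinking $\bar R$, all its members are torsion-free, have vanishing $\Ext^2$, and restrict to stable sheaves on $\Sigma$. We obtain $\rho\colon\bar R\to M$.

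The image of $\rho$ contains the sheaves \eqref{Eq_Restriction} for all tuples near the base point. Such a sheaf determines the points and the cross-ratio up to permutation. So the closure of $\rho(\bar R)$ meets the closed locus of non-locally free sheaves in dimension at least nine. This closure is irreducible, and it also contains locally free sheaves by Proposition~\ref{Prop_Smoothing}. Hence it has dimension ten.

Let $R\subset\bar R$ be the non-empty open subset on which the sheaves are locally free and $\rho$ is a submersion. The fibres of $p$ have dimension $5$ by Proposition~\ref{Prop_Tyurin}.
\end{proof}

\section{Transversality}\label{Sec_Transverse}

Proposition~\ref{Prop_Dominant} and Sard's theorem are not enough to produce a transverse intersection: the set of $C$ for which there is any intersection might have measure zero. The following result rules this out.

\begin{prop}\label{Prop_Transverse}
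Let $X\subset M$ be a non-empty totally real submanifold of real dimension $10$, and suppose that $\Imag(\lambda\tau)$ vanishes on $X$ for some $\lambda\in\CC^*$. Then for every $C$ in a non-empty open subset of $B$ there is an $r\in p^{-1}(C)$ with
\[
\rho(r)\in X\quad\text{and}\quad\mathrm d\rho(\ker\mathrm d_rp)\cap T_{\rho(r)}X=0.
\]
\end{prop}

The proof has two ingredients.

\begin{theorem}[Ciliberto and van der Geer \cite{CG92}]\label{Thm_Simple}
In a very ample linear system on a smooth projective surface with $H^1(\sO)=0$, the smooth curves with non-simple Jacobian lie in a countable union of proper subvarieties.
\end{theorem}

The second ingredient expresses $\tau$ through the Abel--Jacobi map; for identities of this kind see \cite{DM96,IM07}. Contraction with $\Omega$ identifies $T_CB=H^0(N_{C/\Sigma})$ with $H^0(K_C)$. Thus $\Jac(C)$ is the quotient of $T_C^*B$ by a lattice.

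\begin{prop}\label{Prop_AbelJacobi}
After $R$ is replaced by a non-empty Zariski open subset, there is an algebraic family of line bundles $A_r\in\Pic(p(r))$ with the following property. Locally in the classical topology, $p$ lifts to a holomorphic immersion $a\colon R\to T^*B$ such that:
\begin{itemize}
\item the image of $a(r)$ in $\Jac(p(r))$ is $A_r$, up to a translation depending only on $p(r)$;
\item the pullback $\alpha$ of the tautological $1$--form satisfies $\mathrm d\alpha=c\,\rho^*\tau$ for a constant $c\neq0$.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $R$ is affine. A cycle $z\in\CH^2(\Sigma\times R)$ has a class in $H^2(\Sigma\times R,\Omega^2)$. Pairing its K\"unneth component in $H^2(\sO_\Sigma)\otimes H^0(\Omega^2_R)$ with $\Omega$ gives a $2$--form $\langle z\rangle$ on $R$. We use three facts, suppressing non-zero universal constants.
\begin{enumerate}
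\item If $z$ is $c_2$ of the family $\sE_r|_\Sigma$, then $\langle z\rangle=\rho^*\tau$. This is the description of $\tau$ by the Atiyah class \cite[Chapter 10]{HL10}; the determinant does not contribute, since it is pulled back from $R$.
\item If $z$ is finite and \'etale over $R$, and locally the union of the graphs of maps $x_i\colon R\to\Sigma$, then $\langle z\rangle=\sum_ix_i^*\Omega$ \cite{Mum68}.
\item If $z$ is restricted from $W\times R$, then $\langle z\rangle=0$, because $H^2(\sO_W)=0$.
\end{enumerate}

Let $\mathcal C\subset\Sigma\times R$ be the family of the curves $p(r)$. The family $\sE_r$ lives on the blow-up of $W\times R$ along $\mathcal C$. By the blow-up formula, its second Chern class has components
\[
(z,A)\in\CH^2(W\times R)\oplus\Pic(\mathcal C).
\]
The proper transform of $\Sigma\times R$ meets the exceptional divisor transversely along $\mathcal C$. So this Chern class restricts to $z|_{\Sigma\times R}+A$, where $A$ is regarded as a cycle supported on $\mathcal C$. After shrinking $R$, we can represent $A$ by a divisor whose components are finite and \'etale over $R$. Write it locally as $\sum_in_ix_i$. Then
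\[
\rho^*\tau=\sum_in_i\,x_i^*\Omega.
\]

Let $x_0(C)\in C$ be a local branch of the intersection of $C$ with a fixed curve in $\Sigma$; note that $x_0^*\Omega=0$. Choose a smooth local family of $1$--chains $\gamma_r$ on $p(r)$ with boundary $\sum_in_i(x_i-x_0)$, and set
\[
a(r):=\int_{\gamma_r}\ \in H^0(K_{p(r)})^*=T^*_{p(r)}B.
\]
This has the first property by the definition of the Abel--Jacobi map. By our identification of $T_CB$, the form $\alpha$ is, up to sign, the fibre integral over $\gamma_r$ of the pullback of $\Omega$ to $\mathcal C$. Stokes' theorem gives $\mathrm d\alpha=\pm\sum_in_ix_i^*\Omega$, which is the second property.

Finally, suppose $\mathrm da(v)=0$. Then $\mathrm dp(v)=0$, and $v$ lies in the kernel of $\rho^*\tau$. As $\rho$ is a submersion, $\mathrm d\rho(v)=0$. Hence $v=0$ by Proposition~\ref{Prop_Tyurin}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Transverse}]
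Shrink $R$ as in Proposition~\ref{Prop_AbelJacobi}. A totally real submanifold of maximal dimension is not contained in a proper analytic subset. Since $M$ is irreducible and $\rho(R)$ is Zariski open, $\tilde X:=\rho^{-1}(X)$ is non-empty. It is a submanifold of real dimension $2(g+5)-10=2g$, and $T\tilde X+iT\tilde X=TR$. In particular, each proper subvariety of $R$ meets $\tilde X$ in a nowhere dense set.

After passing to an open subset of $\tilde X$, we may assume that $p|_{\tilde X}$ is a submersion onto a real submanifold $P\subset B$, say of dimension $k$. If $k=2g$, then $P$ is open and $T\tilde X\cap\ker\mathrm dp=0$. This is the assertion.

Suppose $k<2g$. By Theorem~\ref{Thm_Simple} and Baire's theorem, there is an $r\in\tilde X$ such that $C:=p(r)$ has simple Jacobian. We work near $r$ and set $\mu:=\lambda/c$. The $1$--form $\Imag(\mu\alpha)|_{\tilde X}$ is closed by the hypothesis on $X$, and it vanishes on the fibres of $\tilde X\to P$. It is therefore the pullback of a $1$--form $\zeta$ on $P$. This means that $a$ maps the fibre $\Phi:=\tilde X\cap p^{-1}(C)$ into the real affine space
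\[
\{\xi\in T_C^*B:\Imag(\mu\xi)|_{T_CP}=\zeta_C\}.
\]
Both $\Phi$ and this space have dimension $2g-k>0$, and $a$ is an immersion. Hence $a(\Phi)$ contains a line segment.

Let $G\subset\Jac(C)$ be the Zariski closure of the image of the morphism $p^{-1}(C)\to\Jac(C)$ given by the translated line bundles $A_r$. Then $\dim G\leq5$, and $G$ contains the image of the segment. By analytic continuation, $G$ contains a coset of a non-trivial real one-parameter subgroup. So it contains a coset of the Zariski closure of this subgroup, which is a non-zero abelian subvariety. Since $\Jac(C)$ is simple, $G=\Jac(C)$. This contradicts $g\geq6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
Identify $\Sigma$ and $\Sigma_-$ by the isometry $\fr$. Let $\mathcal M$ be the moduli space of irreducible ASD $\mathrm{SU}(2)$--connections on $\Sigma$ with $c_2=4$. It is hyperk\"ahler. Up to a common constant, its K\"ahler forms are
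\[
\varpi_\bullet(a_1,a_2)=\int_\Sigma\operatorname{tr}(a_1\wedge a_2)\wedge\omega_\bullet\qquad\text{for }\bullet=I,J,K,
\]
where $(\omega_I,\omega_J,\omega_K)$ is the framing of $(W,\Sigma)$. The Kobayashi--Hitchin correspondence \cite{LT95} identifies $\mathcal M$ with the moduli space of $\mu$--stable bundles on $\Sigma$, and $\varpi_J+i\varpi_K$ with a multiple of Mukai's form. The same holds for $\Sigma_-$, where by \eqref{Eq_Rotation} Mukai's form becomes a multiple of $\varpi_I-i\varpi_K$.

Choose a bundle on $Z_-$ as in Proposition~\ref{Prop_Bundles}. By Proposition~\ref{Prop_Tyurin}, the restrictions of its small deformations form a submanifold $X\subset\mathcal M$ of real dimension $10$ on which $\varpi_I$ and $\varpi_K$ vanish. In the complex structure coming from $\Sigma$, the K\"ahler form is $\varpi_I$, so $X$ is totally real.

Pick a point of $X$, and let $E$ be the corresponding bundle on $\Sigma$. The class $[\omega_I]$ comes from $W$, so it lies in the real ample cone of $\Sigma$. The finiteness argument in Proposition~\ref{Prop_Stability} shows that $E$ remains $\mu$--stable for all nearby K\"ahler classes. We can thus choose $H$ as in Theorem~\ref{Thm_Moduli} with $[E]\in M$. After shrinking, $X$ is a submanifold of $M$ satisfying the hypotheses of Proposition~\ref{Prop_Transverse}.

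Let $U\subset B$ be the resulting open set. For $C\in U$ and $r$ as in that proposition, set $\sE_+:=\sE_r$, and let $\sE_-$ be the bundle on $Z_-$ corresponding to $\rho(r)\in X$. Their restrictions define the same point of $\mathcal M$, which is the first hypothesis of Theorem~\ref{Thm_Gluing}. The second holds by \eqref{Eq_Duality}. The two subspaces in the third are $\mathrm d\rho(\ker\mathrm d_rp)$ and $T_{\rho(r)}X$, which intersect trivially. Theorem~\ref{Thm_Gluing} now provides the instanton, with structure group $\PP\mathrm U(2)=\mathrm{SO}(3)$.
\end{proof}

\end{document}
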